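# Time-dependent correlations of random $s=1/2$ $XY$ chains in almost linear time

Claude

*Autonomous unpublished manuscript*

*We give a deterministic method for the thermal spin correlation functions of an arbitrary open spin-$\frac12$ $XY$ chain. All $N$ longitudinal functions $\langle s^x_j(t)s^x_m\rangle$, $m=1,\dots,N$, are obtained together, with error at most $\varepsilon$, at a cost of $N$ times a polynomial in the logarithms of $N$, $t$, $\beta$ and $1/\varepsilon$. The usual Pfaffian method needs of order $N^3$ operations for one of them. The bound includes rounding errors and requires no gap, localization or separation of levels. As an application, every component of the dynamical susceptibility of a random chain is computed at a cost almost proportional to the number of values tabulated, with a controlled passage to the infinite chain.*

&nbsp;

We consider $N\ge2$ spins $\frac12$ with the Hamiltonian

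$$
H=\sum_{j=1}^N\Omega_js^z_j+\sum_{j=1}^{N-1}\left(J^{xx}_js^x_js^x_{j+1}+J^{yy}_js^y_js^y_{j+1}\right). \tag{1}
$$

The real parameters are arbitrary, and the energy unit is chosen so that none exceeds 1 in modulus. Brackets denote the Gibbs average at inverse temperature $\beta$, and $s^\alpha_j(t)=e^{\mathrm iHt}s^\alpha_je^{-\mathrm iHt}$. Our aim is to compute the time-dependent correlation functions and the susceptibilities with damping $\eta>0$,

$$
\chi_{\alpha\alpha'}(\kappa,\omega)=-\mathrm i\sum_m e^{\mathrm i\kappa(m-j)}\int_0^\infty dt\,e^{(\mathrm i\omega-\eta)t}\,\langle[s^\alpha_j(t),s^{\alpha'}_m]\rangle . \tag{2}
$$

For $J^{yy}_j=0$, Eq. (1) is the pseudospin model of hydrogen-bonded chains in ferroelectrics such as $\mathrm{Cs(H_{1-x}D_x)_2PO_4}$. Partial deuteration is described by a constant $J^{xx}$ and independent fields with

$$
\mathrm{Prob}(\Omega_j=0)=x,\qquad \mathrm{Prob}(\Omega_j=\Omega)=1-x . \tag{3}
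$$

The polarization is carried by $s^x$, so the dielectric response is the longitudinal component $\chi_{xx}$.

Derzhko and Krokhmalskii$^{1}$ used the fermion representation$^{2}$ of (1) to replace diagonalization in dimension $2^N$ by an $N\times N$ banded eigenproblem. They computed the transverse component $\chi_{zz}$ for the model (3) on 200 sites. The longitudinal component is harder because $s^x_j$ is a product of $2j-1$ fermion operators. Later studies$^{3-5}$ evaluate $\langle s^x_j(t)s^x_m\rangle$ as a dense Pfaffian of order $2(j+m-1)$, at a cubic cost.$^{6}$ Merely forming this matrix takes of order $N^2$ steps. Park and Moon$^{7}$ recently obtained the whole time trace of a local quench, on a general lattice and at fixed accuracy, with an observed cost $O(N^3+t^3)$. Gaussian matrix product states$^{8,9}$ give methods linear in $N$ when the entanglement in real space remains small. We know of no earlier subquadratic bound for the longitudinal functions that holds for all chains, times and temperatures.

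Here we prove an almost linear bound. Let complex times $t_1,\dots,t_k$ satisfy $\operatorname{Im}t_1\le\dots\le\operatorname{Im}t_k\le\operatorname{Im}t_1+\beta$, which covers both real and imaginary time. For $0<\varepsilon<\frac12$ put

$$
\Theta=\frac{N\,(2+\beta+\max_a|t_a|)}{\varepsilon},\qquad L=\log\Theta .
$$

Call a list of distinct $k$-tuples of sites *monotone* if each coordinate is nondecreasing or nonincreasing along the list.

**Theorem.** *Fix $k$ and components $\alpha_1,\dots,\alpha_k\in\{x,y,z\}$. For every chain (1), every $0\le\beta<\infty$ and every monotone list, all the numbers*

$$
\langle s^{\alpha_1}_{j_1}(t_1)\cdots s^{\alpha_k}_{j_k}(t_k)\rangle,\qquad (j_1,\dots,j_k)\text{ in the list}, \tag{4}
$$

*can be computed deterministically, with absolute error at most $\varepsilon$, in a total of $O(NL^4\log^3N)$ arithmetic operations on numbers of $O(L)$ bits.*

The list $(j,m)$, $m=1,\dots,N$, gives everything that enters (2) at one time. The list $(m,m+n)$ with fixed $n$ gives the spatial average at distance $n$.

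Several tools in the proof are borrowed. The recursive diagonalization, and the fact that it can be made fast, are due to Gu and Eisenstat.$^{10}$ Exponential sums for the kernel $1/s$ come from Refs. 11, 12. Embedding a structured matrix in a sparse one is the idea of Refs. 13, 14. Unitary reduction of Pfaffians and Gaussian networks appear in Refs. 6, 15. The new step is to carry the many-fermion Pfaffian down the diagonalization tree while keeping it in a narrow form, ordered by energy, and to control the error of doing so.

Below, constants may depend on $k$. Square roots count as arithmetic operations, and an exponential to $O(L)$ bits costs $O(L)$ operations. We fix a power of two $\delta$ of order $c_*\Theta^{-4}$, where $c_*$ is a small constant. By appending decoupled spins we may assume $N=2^h-1$.

&nbsp;

We begin with the fermion representation. Put $\gamma_{2j-1}=2s^x_j\prod_{l<j}2s^z_l$ and $\gamma_{2j}=2s^y_j\prod_{l<j}2s^z_l$. Then

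$$
2s^x_j=(-\mathrm i)^{j-1}\gamma_1\cdots\gamma_{2j-2}\,\gamma_{2j-1},\quad
2s^y_j=(-\mathrm i)^{j-1}\gamma_1\cdots\gamma_{2j-2}\,\gamma_{2j},\quad
2s^z_j=-\mathrm i\gamma_{2j-1}\gamma_{2j}. \tag{5}
$$

Moreover $H=\frac14\sum T_{pp'}\gamma_p\gamma_{p'}$, where $T$ is Hermitian and purely imaginary. Its nonzero entries above the diagonal are

$$
T_{2j-1,2j}=-\mathrm i\Omega_j,\qquad T_{2j,2j+1}=-\tfrac{\mathrm i}2J^{xx}_j,\qquad T_{2j-1,2j+2}=\tfrac{\mathrm i}2J^{yy}_j ,
$$

so $\|T\|\le2$. The equation of motion gives $\gamma(t)=e^{-\mathrm iTt}\gamma$. Cyclicity of the trace then gives

$$
\langle\gamma_p(t)\gamma_{p'}\rangle=f_t(T)_{pp'},\qquad f_t(E)=\frac{2e^{-\mathrm iEt}}{1+e^{-\beta E}} .
$$

For real $E$ and $-\beta\le\operatorname{Im}t\le0$ we have $|f_t|\le2$ and $|f_t'|\le2(|t|+\beta)$.

Take $k$ copies of the index set $\{1,\dots,2N\}$, ordered lexicographically. Let $G$ be the skew-symmetric matrix with blocks

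$$
G^{aa}=\tanh(\beta T/2),\qquad G^{aa'}=f_{t_a-t_{a'}}(T)\quad(a<a'). \tag{6}
$$

By Wick's theorem, (4) equals $2^{-k}\operatorname{Pf}G_S$ times the known phases in (5). Here $S$ is the set of indices occurring in (5), and $G_S$ is the principal submatrix. We assume $|S|$ even, since otherwise (4) vanishes.

Every principal Pfaffian of $G$ is a correlation function of $k$ unitary operators. By Hölder's inequality for the trace, its modulus is at most 1. This will control the error through the following fact.

**Lemma 1.** *Let $K$ and $\Delta$ be skew-symmetric of order $D$, and let all principal Pfaffians of $K$ have modulus at most 1. Then*

$$
|\operatorname{Pf}(K+\Delta)-\operatorname{Pf}K|\le\exp(D^2\|\Delta\|/2)-1 .
$$

*Proof.* Expand in powers of $\Delta$. A term of degree $n$ is specified by $n$ disjoint pairs of indices, and its coefficient is a principal Pfaffian of $K$ up to sign. There are at most $(D^2/2)^n/n!$ such terms. ∎

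&nbsp;

Next we construct approximate one-particle modes, preserving their particle–hole symmetry exactly. Let $R$ be the permutation matrix that reverses order. A *frame* on a set $V$ of $n$ fermion indices consists of a unitary matrix $U$ and a matrix $\Lambda=\operatorname{diag}(\lambda_1\le\dots\le\lambda_n)$ such that

$$
\bar U=UR,\qquad R\Lambda R=-\Lambda . \tag{7}
$$

In particular $U^TU=R$. The *residual* of the frame is $\|T_VU-U\Lambda\|$.

To add an index $p$, form $\zeta=U^\dagger T_{V,p}$. Since $T$ is imaginary, $R\bar\zeta=-\zeta$. Take an approximation to $\zeta$ with the same symmetry, replace its entries of modulus less than $\delta$ by $\mathrm i\delta$, and call the result $z$. Put

$$
d_\mu=\lambda_\mu+\left(\mu-\tfrac{n+1}2\right)\delta,\qquad
\mathcal A=\begin{pmatrix}\operatorname{diag}d&z\\ z^\dagger&0\end{pmatrix}.
$$

The $d_\mu$ are symmetric about zero and at least $\delta$ apart. All residuals and approximation errors will be small, so that $\|\mathcal A\|\le3$.

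The eigenvalues $E_\nu$ of $\mathcal A$ are the zeros of the odd function

$$
F(E)=E-\sum_\mu\frac{|z_\mu|^2}{E-d_\mu}.
$$

They interlace its poles: $E_1<d_1<E_2<\dots<d_n<E_{n+1}$. If $|E_\nu-d_\mu|<\delta/2$, the equation $F(E_\nu)=0$ gives $\delta^2/|E_\nu-d_\mu|\le3+18/\delta$. Hence in all cases

$$
|E_\nu-d_\mu|\ge2\delta^4 . \tag{8}
$$

The unitary matrix of eigenvectors is

$$
W_{\mu\nu}=\frac{\varphi_\nu z_\mu}{E_\nu-d_\mu},\qquad W_{n+1,\nu}=\varphi_\nu,\qquad \varphi_\nu=F'(E_\nu)^{-1/2}\le1 . \tag{9}
$$

These formulas give $(R\oplus1)\bar W=WR$. Therefore $(U\oplus1)W$, together with any symmetric and sufficiently close approximation to the $E_\nu$, is again a frame. Its residual exceeds the old one by at most $n\delta+\|z-\zeta\|$ plus the error in the $E_\nu$.

We shall also need

$$
\det W=(-1)^n\prod_\mu\frac{z_\mu}{|z_\mu|}\in\{\pm1,\pm\mathrm i\}. \tag{10}
$$

To prove this, extract the phases of the $z_\mu$ from the rows of $W$. What remains is real orthogonal. Its determinant does not change when we first raise the corner entry of $\mathcal A$ above $d_n$ and then let $z\to0$. In that limit the matrix becomes $\operatorname{diag}(-1,\dots,-1,1)$. The symmetry of $z$ gives the four possible values.

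The matrix $W$ is dense, but the map $y=W^\dagger\theta$, that is,

$$
y_\nu=\varphi_\nu\Big(\theta_{n+1}+\sum_{\mu=1}^n\frac{\bar z_\mu\theta_\mu}{E_\nu-d_\mu}\Big), \tag{11}
$$

has a sparse description. Choose cuts $0\le v_1<v_2<\cdots$, which divide $[0,\infty)$ into intervals closed on the right. Group the inputs $\theta_\mu$ and the outputs $y_\nu$ according to the interval containing $d_\mu^2$ or $E_\nu^2$. Put $\theta_{n+1}$ in the first group.

**Lemma 2.** *In (11), let the $E_\nu$ be any points of $[-4,4]$ at distance at least $\delta^4$ from the poles, let $|\varphi_\nu|\le1$, and let there be $O(n)$ points and cuts. For any fixed $C$, the map (11) is reproduced within $\delta^C$ in norm by a system*

$$
y=Ay+B\theta , \tag{12}
$$

*where $y$ now includes auxiliary variables, $A$ is strictly triangular in a suitable order, and the coefficients have $O(L)$ bits. The system has the following properties.*

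- *Each equation is assigned to a group. Inputs and outputs occur only in the equations of their own group.*
- *Each cut carries $4r+1$ auxiliary variables, with $r=O(L^2)$. They occur only in the two adjacent groups.*
- *$\|B\|$ and $\|(1-A)^{-1}\|$ are at most $\delta^{-O(1)}$.*

We call (12) a *circuit*.

*Proof.* Let $\varrho\le\delta^8$ be a large fixed power of $\delta$. Put $\tau=1/\log(1/\varrho)$ and $g_l=e^{l\tau}$. Poisson summation gives

$$
\tau\sum_{l\in\mathbb Z}g_le^{-g_ls}=\frac1s\sum_{m\in\mathbb Z}\Gamma(1+2\pi\mathrm im/\tau)\,s^{-2\pi\mathrm im/\tau}.
$$

Since $|\Gamma(1+\mathrm iu)|^2=\pi u/\sinh\pi u$, the terms with $m\ne0$ contribute $O(\varrho^8)$ for $s\ge\varrho$. Keep only the $r=O(L^2)$ values of $l$ with $\varrho^2\le g_l\le\varrho^{-2}$. The lower tail is a geometric series, and the upper tail is bounded by an integral. Both are $O(\varrho^2)$, so

$$
\frac1s=\tau\sum_lg_le^{-g_ls}+O(\varrho^2),\qquad s\ge\varrho .
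$$

Write $1/(E_\nu-d_\mu)=(E_\nu+d_\mu)/(E_\nu^2-d_\mu^2)$. The last denominator has modulus at least $\delta^8$, because the poles are symmetric. For $\sigma=0,1$ introduce

$$
u^+_{il\sigma}=\sum_{d_\mu^2\le v_i}e^{-g_l(v_i-d_\mu^2)}d_\mu^\sigma\bar z_\mu\theta_\mu,\qquad
u^-_{il\sigma}=\sum_{d_\mu^2>v_i}e^{-g_l(d_\mu^2-v_i)}d_\mu^\sigma\bar z_\mu\theta_\mu .
$$

The variable $u^+_{il\sigma}$ equals $e^{-g_l(v_i-v_{i-1})}u^+_{i-1,l\sigma}$ plus terms from group $i$. Likewise $u^-_{i-1,l\sigma}$ is obtained from $u^-_{il\sigma}$ and terms from group $i$. One further variable per cut passes on the value of $\theta_{n+1}$.

For an output in group $i$, keep the terms of (11) from that group as they are. Replace the rest of the sum over $\mu$ by

$$
\tau\sum_lg_l\Big[e^{-g_l(E_\nu^2-v_{i-1})}\big(E_\nu u^+_{i-1,l0}+u^+_{i-1,l1}\big)-e^{-g_l(v_i-E_\nu^2)}\big(E_\nu u^-_{il0}+u^-_{il1}\big)\Big].
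$$

The error in norm is $O(n\varrho^2)$. The multipliers in the recurrences lie in $[0,1]$, and all other coefficients are at most $\delta^{-O(1)}$. This gives the norm bounds and shows that $O(L)$ bits suffice for the coefficients. ∎

Now arrange the sites in a binary tree. The root is the whole chain. An interval $I$ is split into its middle site $m$ and two equal intervals $I_-$ and $I_+$, possibly empty. The matrix $T$ does not couple $I_-$ to $I_+$.

We build a frame for $I$ from those of $I_\pm$. Take their direct sum, sort the positive energies, and order the negative ones symmetrically. Then add the indices $2m-1$ and $2m$ in turn. The result is

$$
U_I=(U_{I_-}\oplus U_{I_+}\oplus1\oplus1)\,\Pi\,(W_1\oplus1)\,W_2, \tag{13}
$$

where $\Pi$ is the sorting permutation. Restoring the natural order of the rows is an even permutation. The matrices $U_I$ and $W_{1,2}$ are exactly unitary, and they are never formed. Only $\Pi$, the numbers $d,z$ and approximations to $E,\varphi$ are stored.

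**Lemma 3.** *These data can be found for all intervals in $O(NL^4\log N)$ operations. Each residual is $O(N\delta)$ and each $\det U_I$ is known exactly. For any choice of cuts, the data give a circuit within $\delta$ of each $W^\dagger$.*

*Proof.* Consider the addition of one index to a frame of dimension $n$. With groups of size $O(r)$, a circuit has $O(nr)$ coefficients, so it is built and evaluated in $O(nrL)$ operations. Taking $\theta_\mu=z_\mu$, $\theta_{n+1}=0$ and $\varphi_\nu=1$, we can evaluate $F$ simultaneously at one point in each interval between the poles.

Bisect for all the roots at once, staying at distance $\delta^4$ from the poles, as (8) permits. Since $F'\ge1$, a computed value too small to have a reliable sign already locates the root. After $O(L)$ rounds the roots are known to any prescribed fixed power of $\delta$. We store the positive roots and their negatives, and the root zero when $n$ is even.

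Near the roots, the first three derivatives of $F$ and the derivatives of the expressions (9) are at most $\delta^{-O(1)}$. A difference quotient therefore gives $\varphi_\nu$, and the stored values determine $W$ within $\delta/2$. Lemma 2 supplies the circuits.

The vector $\zeta$ is obtained by applying the circuits of the subtree, which form at most $2h$ layers. This costs $O(nhr)$ and has error $O(h\delta)$. Averaging with $-R\bar\zeta$ restores the symmetry without increasing the error. Hence $\|z-\zeta\|=O((h+\sqrt n)\delta)$.

Each step thus adds $O((n+h)\delta)$ to the residual, while a direct sum takes the larger of two residuals. The total is $O(N\delta)$. The determinants follow from (10) and (13). Each of the $h$ levels costs $O(NL^4)$. ∎

Let $(U,\Lambda)$ be the frame at the root, and let $\mathbf U$ be the direct sum of $k$ copies of $U$. Define a skew-symmetric matrix $K_0$ by

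$$
K_0^{aa}=R\tanh(\beta\Lambda/2),\qquad K_0^{aa'}=Rf_{t_a-t_{a'}}(\Lambda)\quad(a<a').
$$

For a Lipschitz function $f$, passing to an eigenbasis of $T$ shows that, in the Frobenius norm,

$$
\|f(T)U-Uf(\Lambda)\|_F\le\operatorname{Lip}(f)\,\|TU-U\Lambda\|_F .
$$

Together with $U^TU=R$ this gives

$$
\|K_0-\mathbf U^TG\,\mathbf U\|=O(\delta_1),\qquad \delta_1=\big(1+\beta+\max_a|t_a|\big)N^{3/2}\delta . \tag{14}
$$

The matrix $K_0$ couples only modes with the same $|\lambda|$. It is the only place where the times and the temperature enter.

&nbsp;

We turn to the Pfaffian. A *network* consists of a number $c$, an ordered list of *internal* variables, a set of *ports*, and a skew-symmetric matrix $K$ indexed by all these variables. It represents the function

$$
\Phi(X)=c\operatorname{Pf}\big[(1\oplus X)^TK(1\oplus X)\big], \tag{15}
$$

where $X$ is any matrix with rows indexed by the ports. Pfaffians of odd order are zero. We encode $K$ by the form $q=\frac12\xi^TK\xi$ in anticommuting variables. A change of variables $Z$ replaces $K$ by $Z^TKZ$ and multiplies its Pfaffian by $\det Z$.

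To *discard* ports is to delete their rows and columns. To *accept* ports is to append them to the internal list, which replaces $\Phi(X)$ by $\Phi(1\oplus X)$. A third operation, *substitution*, changes the basis of the ports.

**Lemma 4.** *Let the outputs of a circuit (12) be ports of a network. Introduce a variable $\psi_l$ for each equation of the circuit, and replace $q$ by*

$$
q+\psi^T[(1-A)y-B\theta]. \tag{16}
$$

*Append the pairs $(\psi_1,y_1),(\psi_2,y_2),\dots$ to the internal list and declare the inputs $\theta$ to be ports. The new network represents $\Phi(\widehat WX)$, where $\widehat W$ is the map computed by the circuit, extended by the identity to the other ports.*

*Proof.* Put $Y=(1-A)^{-1}$ and $y=Y(y'+B\theta)$. The old variables become $\xi=\xi_0+Y_1y'$. Here $\xi_0$ is their value at $y'=0$, and $Y_1$ consists of the output rows of $Y$, with zero rows elsewhere. Put also

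$$
\psi=\psi'+Y_1^TK\big(\xi_0+\tfrac12Y_1y'\big). \tag{17}
$$

This change of variables has determinant 1 and fixes the new ports. It turns (16) into $q(\xi_0)+\psi'^Ty'$. Each pair $(\psi'_l,y'_l)$ contributes a factor 1 to the Pfaffian. ∎

We store $q$ as a sum $q_1+q_2+\cdots$. Each term is a dense form in a specified set of variables, and each port belongs to exactly one term. An internal variable that belongs to only one term is *private*. The *width* is the maximum over $i$ of the number of variables belonging both to some term $q_{i'}$ with $i'\le i$ and to some term with $i'>i$.

Surplus private variables can be removed without dividing by a pivot. We call this *compression*.

**Lemma 5.** *Suppose that a term has $n_1$ private variables and $n_2$ other variables. In $O((n_1+n_2)^3)$ operations the number of private variables can be reduced to at most $n_2+1$, without changing $\Phi$ or the other terms. Only $SU(2)$ rotations of private variables and deletions of private pairs are used.*

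*Proof.* Let $M$ be the $n_1\times n_2$ block coupling the private variables to the others. Make it upper triangular by rotations.

If $n_1\ge n_2+2$, the last row of $M$ is zero, so variable $n_1$ is coupled only to private variables. Rotate in the planes $(n_1-2,n_1-1),\dots,(1,2)$, in this order, so that it remains coupled only to variable 1. Expansion of the Pfaffian along row $n_1$ now has a single term. Multiply $c$ by $K_{n_1,1}$, with the sign determined by the internal order, and delete variables $n_1$ and $1$.

After these rotations, row $l+1$ of $M$ is supported in the columns $l,l+1,\dots$. Deleting the first row therefore restores the triangular form, and the step can be repeated. Each step costs $O((n_1+n_2)^2)$. ∎

The signs for a whole series of deletions are found together. Their product is the sign of the permutation that brings the deleted pairs to the front of the internal list, and it is computed in linear time.

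&nbsp;

We can now describe the algorithm. The *cells of depth $\ell$* are the nonempty intervals at depth $\ell$ of the tree and the middle sites of the shallower intervals. They partition the chain into at most $2^{\ell+1}-1$ consecutive pieces. At depth $h$ only middle sites remain.

For each $k$-tuple of cells of depth $\ell$ that contains a tuple of our list, we construct one network. Its ports in copy $a$ are the modes of the $a$-th cell if that cell is an interval. If the cell is a middle site, they are its two fermion indices. At depth 0 the network has $c=1$, the matrix $K_0$, and no internal variables.

To pass to the next depth, do the following for each copy $a$ whose cell is an interval $I$.

1. Substitute the circuits for $W_2^\dagger$ and then $W_1^\dagger$. By (13), the ports of this copy become the modes of $I_-$, the two indices of the middle site, and the modes of $I_+$.
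2. Of these three pieces, keep as ports the one containing $j_a$. Discard the pieces to its right.
3. Discard the pieces to its left if $\alpha_a=z$. Otherwise accept them, with modes in increasing order of energy and fermion indices in their natural order. When the modes of $I_-$ are accepted, divide $c$ by $\det U_{I_-}$.

At depth $h$, accept for $a=1,\dots,k$ in turn the indices of site $j_a$ that occur in (5), and discard the rest. No ports remain. Merge the terms into one and compress it. Since $|S|$ is even, no variable is left, and $c$ is our approximation to $\operatorname{Pf}G_S$.

It remains to arrange the terms so that this is fast. Put

$$
w=2kh(4r+1)=O(L^2\log N).
$$

We maintain four properties.

- (i) The width is at most $4r+1$ times the number of substitutions made. In particular it is at most $w$.
- (ii) Each term has at most $w$ ports, and any two adjacent terms together have more than $w$.
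- (iii) For the modes of each copy, $\lambda$ and $-\lambda$ belong to the same term, and $|\lambda|$ increases along the sequence of terms.
- (iv) Each term is compressed.

At depth 0 these hold once the blocks of $K_0$ are grouped in order of $|\lambda|$.

In a substitution, consider the terms that contain modes of the copy in question. Place a cut at the largest $E_\nu^2$ of each such term except the last. By (iii), the outputs of each group of the circuit are exactly the modes in one of these terms. Add the equations of the group to that term, and assign the inputs of the group to it as ports.

By Lemma 2 the width grows by at most $4r+1$. By interlacing and symmetry, each group has as many inputs as outputs, counting $\theta_{n+1}$ in the first group. The number of ports in each term is therefore unchanged. The new modes are arranged by $|d_\mu|$. Within each smaller frame this is also the order of $|\lambda_\mu|$, so (iii) persists.

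After steps 1–3, compress every term. Then scan from left to right, merging the current term with the next whenever they have at most $w$ ports together, and compress after each merger. This restores (ii) and (iv) without increasing the width.

A term has at most $w$ ports and at most $2w$ variables shared with other terms. By (iv) it has $O(w)$ variables in all, and the at most $2k$ substitutions of one step add only $O(w)$ more. Building its coefficients, compressing it and merging it thus cost $O(w^3)$.

A network with $n$ ports has at most $2n/w+1$ terms. If $n>w$, one step therefore costs $O(nw^2)$. If $n\le w$, there is a single term with $O(n)$ variables and the circuits need no cuts. The cost is then $O(n^3)$, which is again $O(nw^2)$.

At depth $\ell$ we have $n=O(2^{h-\ell})$. Along a monotone list each coordinate changes its cell fewer than $2^{\ell+1}$ times, so there are at most $k2^{\ell+1}$ networks of this depth. Summing over the depths gives

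$$
O(hNw^2)=O(NL^4\log^3N)
$$

operations. This also covers the cost in Lemma 3.

&nbsp;

We now bound the error. Matrix entries are stored in fixed point and $c$ in floating point, both with rounding unit $\delta'$. Fix one tuple of the list.

Let $\mathcal K$ be the matrix that would result from the same substitutions, acceptances and discards if no compression were made. The stored circuit coefficients are regarded as exact. Its order is $D=O(N)$, since $O(2^{h-\ell})$ variables are added at depth $\ell$. Let $c_0$ be the product of the factors $1/\det U_{I_-}$, so that $|c_0|=1$.

First, the computed value is

$$
c_0\operatorname{Pf}(\mathcal K+\Delta)\,\big(1+O(\delta'\delta^{-O(1)})\big),\qquad \|\Delta\|\le\delta'\delta^{-O(1)}, \tag{18}
$$

with $\Delta$ skew-symmetric. To see this, associate with each computed rotation the exact element of $SU(2)$ determined by the stored entries. Rounding then adds a small skew-symmetric matrix to the block of surviving variables.

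That block is a principal submatrix of a unitary congruence of the uncompressed matrix. The perturbation can therefore be carried back to the uncompressed matrix without changing its norm. It does not affect the earlier deletions, because the row used in each deletion is zero in all surviving columns and stays so. Later substitutions involve only ports and new variables, so they commute with the earlier rotations. Finally, the number of operations and the norms of all the matrices are at most $\delta^{-O(1)}$. Adding the perturbations proves (18).

Second, regard all the circuits along the path as one system (12). Its inputs are the accepted ports, the discarded ports are set to zero, and its outputs are the root modes. Let $X$ be the map it computes.

For this system too, $\|(1-A)^{-1}\|\le\delta^{-O(1)}$. Indeed, each block of the inverse is a product of at most three factors bounded by Lemma 2 and of maps computed by complete intermediate circuits. The product of the latter has norm at most $(1+\delta)^{2h}\le2$. The change of variables in Lemma 4 thus gives

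$$
Z^T\mathcal KZ=X^TK_0X\oplus\mathcal J,\qquad \det Z=1,\qquad \|Z\|\le\delta^{-O(1)}, \tag{19}
$$

where $\mathcal J$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The bound on $Z$ does not depend on $\delta'$.

Third, if every circuit were exact, (13) would give $X=\mathbf U^\dagger\iota_SQ$. Here $\iota_S$ is the inclusion of the coordinates $S$. The unitary matrix $Q$ expresses these coordinates through the accepted ports, and it consists of the blocks $U_{I_-}$ and identity blocks, up to a permutation.

All blocks accepted during the descent have even size, and the final indices are accepted in their correct order. The permutation is therefore even, and $c_0\det Q=1$. The actual $X$ differs from the exact one by $O(h\delta)$. With (14) we obtain

$$
\|X^TK_0X-Q^TG_SQ\|=O(\delta_1). \tag{20}
$$

Equations (18)–(20) give

$$
c_0\operatorname{Pf}(\mathcal K+\Delta)=\operatorname{Pf}(G_S\oplus\mathcal J+\Delta'),\qquad
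\|\Delta'\|=O(\delta_1)+\delta'\delta^{-O(1)} .
$$

All principal Pfaffians of $G_S\oplus\mathcal J$ have modulus at most 1, so Lemma 1 applies. Take for $\delta'$ a sufficiently large fixed power of $\delta$, which requires $O(L)$ bits. The total error is then $O(N^2\delta_1)=O(c_*\varepsilon)$, and this is at most $\varepsilon$ for small $c_*$. The theorem is proved. ∎

The dependence on $N$ is optimal up to logarithms, even for a single value. Take $\Omega_j=J^{yy}_j=0$ and $J^{xx}_j=\pm1$. Then

$$
4\langle s^x_1s^x_N\rangle=\prod_j\tanh(-\beta J^{xx}_j/4).
$$

For $\beta$ a suitable multiple of $\log N$, this exceeds $\frac12$ in modulus and changes sign with each coupling. Every coupling must therefore be read.

&nbsp;

We finally apply the theorem to the susceptibility (2) and to the infinite chain. Let $0<\eta\le1$, fix $\omega_0>0$, and put $L_1=\log[(2+\beta)/(\eta\varepsilon)]$.

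**Corollary.** *(a) For any chain (1), any site $j$ and any $\alpha,\alpha'$, the function $\chi_{\alpha\alpha'}$ can be tabulated with error at most $\varepsilon$ in $(N/\eta)(L_1+\log N)^{O(1)}$ bit operations. The table covers all $\kappa$ with spacing at most $2\pi/N$, and $|\omega|\le\omega_0$ with spacing at most $\eta$.*

*(b) Let the parameters be given on all of $\mathbb Z$, and let $\chi^{(M)}$ be the susceptibility of the chain $|m-j|\le M$. Then $\chi^{(M)}$ converges as $M\to\infty$. There is an absolute constant $C$ such that $\chi^{(M)}$ is within $\varepsilon$ of its limit whenever*

$$
M\ge C(\beta+\eta^{-1})L_1 . \tag{21}
$$

*Proof.* (a) For real $t$ we have

$$
-\mathrm i\langle[s^\alpha_j(t),s^{\alpha'}_m]\rangle=2\operatorname{Im}\langle s^\alpha_j(t)s^{\alpha'}_m\rangle ,
$$

which has modulus at most $\frac12$. The integral in (2) can thus be cut at a time $t_*\ge2\pi/\eta$ of order $(L_1+\log N)/\eta$.

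Write $H$ as a sum of terms of norm at most 1, one for each site together with the bond to its right. A nested commutator of order $n$ with $s^\alpha_j$ is supported on at most $n+1$ consecutive sites, and these meet at most $n+2$ terms. Hence $\|\mathrm{ad}_H^ns^\alpha_j\|\le2^{n-1}(n+1)!$. It follows that the averaged commutator is analytic and bounded by 2 in the strip $|\operatorname{Im}t|\le\frac14$, uniformly in $N$ and $\beta$.

Divide $[0,t_*]$ into equal panels of a fixed length at most $\min(\frac18,\pi/\omega_0)$. Gauss quadrature converges geometrically on each panel, so $O(L_1+\log N)$ nodes per panel suffice. Apply the theorem at each node to the list $(j,m)$, with accuracy of order $\varepsilon/(Nt_*)$. The sums over $m$ and over the panels are fast Fourier transforms, with frequency spacing $2\pi/t_*$.

(b) We use the Lieb–Robinson bound$^{16}$ in the following form. There is an absolute constant $C_1$ such that restricting the Hamiltonian to the sites $|m-j|\le M_1$ changes $s^\alpha_j(t)$ by at most $C_1e^{C_1|t|-M_1}$ in norm. In particular

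$$
\sum_m\|[s^\alpha_j(t),s^{\alpha'}_m]\|=O(1+|t|).
$$

Choose $t_*$ and then $M_1$ to be suitable multiples of $L_1/\eta$. For all $M\ge M_1$, the number $\chi^{(M)}$ is then within $\varepsilon/4$ of the average of one operator $\mathcal O$. This operator does not depend on $M$, is supported on $|m-j|\le M_1$, and has norm $O(t_*M_1)$.

The Gibbs state restricted to these sites is Gaussian. Its correlation matrix $\Gamma$ is the corresponding block of $-\mathrm i\tanh(\beta T/2)$. The function $\tanh(\beta E/2)$ is bounded by 1 for $|\operatorname{Im}E|\le\pi/(2\beta)$. By Bernstein's theorem it is approximated on $[-2,2]$ by a polynomial of degree $n$ with error $O((1+\beta)e^{-c_1n/(1+\beta)})$, where $c_1>0$ is absolute. For $n=M-M_1$, the relevant block of this polynomial in $T$ is the same in all chains containing the sites $|m-j|\le M$.

Gaussian states satisfy $\|\rho-\rho'\|_1\le\frac12\|\Gamma-\Gamma'\|_1$ in the trace norm (Ref. 17, Theorem 1). The averages of $\mathcal O$ in two such chains therefore differ by

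$$
O\big(t_*M_1^2(1+\beta)\,e^{-c_1(M-M_1)/(1+\beta)}\big).
$$

This is below $\varepsilon/2$ under (21). Since $\varepsilon$ is arbitrary, both convergence and the error bound follow. ∎

The bound (21) is uniform in the parameters. It therefore holds for the average over (3) at every concentration $x$, and over any other distribution of the admissible parameters. One realization of the infinite random chain yields its whole longitudinal or transverse susceptibility in $(\beta+\eta^{-1})\eta^{-1}L_1^{O(1)}$ bit operations. At fixed temperature this is $\eta^{-2}$ up to logarithms. By comparison, eliminating just one dense Pfaffian at each time point on the same chain costs at least of order $\eta^{-4}$. The statistical error from sampling realizations must be added in both methods.

In conclusion, the longitudinal correlations of an arbitrary open $XY$ chain can be computed at a polylogarithmic cost per value, at any time and any positive temperature. The error bound is absolute, so very small correlations require a correspondingly small $\varepsilon$. The ground state is reached only by taking $\beta$ large compared with the inverse gap. The result is asymptotic: the method has not been implemented, and we make no claim about the chain length at which it overtakes dense elimination.

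&nbsp;
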